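\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\title{Exact local spectral thresholds for matchings of every size\\ in $k$-graphs and $3$-partite $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $H$, write $\sigma(H)$ for the least spectral radius of the link graph of a set of $k-2$ vertices. Lin, Lu, Yuan and Zhao conjectured that a $3$-graph of order $n\ge3s+3$ has a matching of size $s+1$ whenever $\sigma(H)>\frac12\bigl(s-1+\sqrt{(s-1)^2+4s(n-s-1)}\bigr)$. This was known for $n\ge100s$ and, by a theorem of Liu and O, for large $n=3s+3$. We prove the conjecture for every $s$ once $n$ exceeds an absolute constant, and we describe the hypergraphs that attain the bound. The analogous statement holds for $k$-graphs of large order $n\ge k(s+1)$ when $k\le5$, and of large order $n\ge k(s+1)+2$ when $k\ge6$; neither range can be extended. We also find the exact threshold for matchings of every size in large balanced $3$-partite $3$-graphs.
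\end{abstract}

\noindent\emph{Keywords}: matching; fractional cover; $k$-graph; 3-partite 3-graph; spectral radius; link graph.

\medskip
\noindent\emph{AMS 2020 subject classification}: 05C50, 05C65, 05C70, 05D05.

\section{Introduction}\label{sec:intro}

A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of $k$-element subsets, called edges. A \emph{matching} is a family of disjoint edges, $\nu(H)$ is the largest size of a matching, and a \emph{vertex cover} is a set meeting every edge. A $3$-graph is \emph{$q$-balanced $3$-partite} if its vertices form three classes $V_1,V_2,V_3$ of size $q$ and every edge is a transversal of the classes. For a set $U$ of $k-2$ vertices, the \emph{link} $L_H(U)$ is the graph on $V(H)\setminus U$ in which $xy$ is an edge when $U\cup\{x,y\}\in E(H)$. With $\rho$ denoting the adjacency spectral radius, put
\[
\sigma(H)=\min_{|U|=k-2}\rho\bigl(L_H(U)\bigr).
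\]
The complete split graph $S_{N,s}=K_s\vee I_{N-s}$ has spectral radius
\[
\lambda(N,s)=\tfrac12\Bigl(s-1+\sqrt{(s-1)^2+4s(N-s)}\Bigr),
\]
the larger root of $x^2-(s-1)x-s(N-s)$.

K\"uhn, Osthus and Treglown~\cite{KOT} determined the minimum vertex degree that forces a matching of any given size in a large $3$-graph; the perfect case is also due to Khan~\cite{Khan}. Lin, Lu, Yuan and Zhao~\cite[Conjecture~1.2]{LLYZ} proposed a spectral version: if $n\ge3s+3$, then every $3$-graph of order $n$ with $\sigma(H)>\lambda(n-1,s)$ has a matching of size $s+1$. They proved this for $n\ge100s$, and they proved the fractional version in full. Liu and O~\cite{LO} settled the case $n=3s+3$ for large $n$, together with a conjecture of Lu and Yuan~\cite{LY} on perfect matchings in large $3$-partite $3$-graphs. They left smaller matchings open in both settings. Our first result covers every matching size.

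\begin{thm}\label{thm:three}
There is $n_0$ such that, for all $n\ge n_0$ and all $s\ge0$ with $n\ge3s+3$, every $3$-graph $H$ of order $n$ with $\sigma(H)>\lambda(n-1,s)$ has a matching of size $s+1$.
\end{thm}

Thus the conjecture holds for all but at most finitely many pairs $(n,s)$. We deduce it from a theorem for all uniformities that also treats equality. Let $T_i(A)$ be the family of $k$-sets with at least $i$ vertices in $A$.

\begin{thm}\label{thm:nonpartite}
For every $k\ge3$ and $\gamma>0$ there is $n_0$ with the following property. Let $s\ge1$, and let $H$ be a $k$-graph of order $n\ge\max\{n_0,k(s+1)\}$ with $\sigma(H)\ge\lambda(n-k+2,s)$. If $k\ge6$, assume also that $n\ge k(s+1)+2$ or that $\sigma(H)\ge(\frac12+\gamma)n$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $H$ has a matching of size $s+1$.
\item[\rm(ii)] $H$ has a vertex cover of size $s$.
\item[\rm(iii)] $k=3$, $n=3s+3$, and $E(H)\subseteq T_2(A)$ for a set $A$ of size $2s+1$.
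\end{enumerate}
If $\sigma(H)>\lambda(n-k+2,s)$, then {\rm(i)} holds.
\end{thm}

Let $J_q(a,b)$ be the bipartite graph with classes of size $q$ formed by all pairs that meet a given $a$-set in the first class or a given $b$-set in the second. Define
\[
\tau(q,s)=
\begin{cases}
\rho(J_q(a,0))=\sqrt{qs/2}, & s=2a,\\
\rho(J_q(a,1)), & s=2a+1 .
\end{cases}
\]
Explicitly, $\rho(J_q(a,1))^2$ is the larger root of $x^2-(aq+q-a)x+a(q-a)(q-1)$. The number $\tau(q,q-1)$ is the threshold of~\cite{LY,LO}.

\begin{thm}\label{thm:partite}
There is $q_0$ such that, for $q\ge q_0$ and $2\le s<q$, every $q$-balanced $3$-partite $3$-graph $H$ with $\sigma(H)\ge\tau(q,s)$ has a matching of size $s+1$ or a vertex cover of size $s$. If $\sigma(H)>\tau(q,s)$, then $H$ has a matching of size $s+1$.
\end{thm}

The two main theorems of~\cite{LO} are the cases $n=3s+3$ and $s=q-1$ of Theorems~\ref{thm:three} and~\ref{thm:partite}. For $s=1$ the partite threshold is $1$; see the remark after Lemma~\ref{lem:defectp}.

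Both thresholds are sharp. If $|A|=s$, then $T_1(A)$ has no matching of size $s+1$, and each of its links is complete or equal to $S_{n-k+2,s}$. In the partite setting, put $a=\lfloor s/2\rfloor\ge1$ and take all transversals meeting a set with $a$, $a$ and $s-2a$ vertices in the three classes. Every link then contains a copy of $J_q(a,s-2a)$.

The extra hypothesis for $k\ge6$ is needed as well. Choose $A$ with $|A|=n/2+O(1)$ and $|A|\equiv2\pmod3$, and take the $k$-sets meeting $A$ in a multiple of three vertices; this is a divisibility barrier of the kind used by Han~\cite{HanII}. Every matching misses at least two vertices. Up to isolated vertices, each link is a clique on one side of the partition or the complete bipartite graph between the sides, so $\sigma=n/2-O(1)$. For $k\ge6$ and large $n\ge ks$ this exceeds $\lambda(n-k+2,s)$. Hence in the two remaining cases $n-k(s+1)\in\{0,1\}$, Theorem~\ref{thm:nonpartite} shows that the threshold is $(\frac12+o(1))n$.

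We follow the plan of Liu and O: fractional stability, absorption, and an exact analysis near the barriers. Each step needs a different implementation. We round the fractional cover to half-integers on all classes at once, which gives stability at every density from two short inequalities. The cover itself comes from a linear program with constraints on pairs, in place of the packing arguments of~\cite{LLYZ,LY,LO}. A lattice argument gives absorption down to $\sigma(H)=(\frac12+\gamma)n$ for every $k$; for $k=3$, \cite[Lemma~4.1]{LO} requires $0.66n$. Finally, the exact analysis must work for barriers of any size. Apart from standard facts, the only result used without proof is a theorem of Kahn~\cite{Kahn}.

Section~\ref{sec:tools} contains the tools and Section~\ref{sec:fs} the stability theorems. Section~\ref{sec:pm} treats absorption, the nonextremal case and the extremal case, and ends with the proofs of the theorems above. Section~\ref{sec:conc} records what remains open.

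\section{Definitions and tools}\label{sec:tools}

We write $e(F)$ for the number of edges of $F$, $d_F(v)$ for a vertex degree, $\Delta_1(F)$ for the maximum degree, and $g(X)=\sum_{v\in X}g(v)$. A \emph{fractional matching} is a nonnegative weighting of the edges with total weight at most one at each vertex. A \emph{fractional vertex cover} is a function $g:V(F)\to[0,1]$ with $g(e)\ge1$ for every edge. The notation $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$ and $k$.

Statements containing $o(\cdot)$ concern a sequence of hypergraphs whose orders tend to infinity, with $k$ fixed. We suppress the index, and error terms are uniform over the vertices. Two simple facts are used repeatedly. Given $o(n^k)$ sets of size $k$, all but $o(n)$ vertices lie in $o(n^{k-1})$ of them. Also, if each of $o(n)$ given vertices lies in $\Omega(n^{k-1})$ edges of a certain kind, then any matching of size $o(n)$ can be extended \emph{greedily}, by $o(n)$ edges of that kind, to cover them all.

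\begin{lem}\label{lem:basic}
Let $G$ be a graph on $N$ vertices, let $\rho=\rho(G)$, and let $C$ be a set of $c<N$ vertices.
\begin{enumerate}
\item[\rm(i)] $\rho^2\le2e(G)$, and deleting $m$ edges lowers $\rho$ by at most $\sqrt{2m}$. For bipartite $G$ both factors $2$ may be omitted.
\item[\rm(ii)] $\rho^2-(c-1)\rho\le c(N-c)+2e(G-C)$.
\item[\rm(iii)] If $c\ge1$ and $\lambda=\lambda(N,c)$, then the number of nonadjacent pairs meeting $C$ is at most $\frac{2\lambda^2}{c}\bigl(\lambda-\rho+\sqrt{2e(G-C)}\bigr)$.
\end{enumerate}
\end{lem}

Part (ii) is a case of the bound of Hong, Shu and Fang~\cite{HSF} and Nikiforov~\cite{Nik}, in the form used in~\cite{LLYZ}. For $c=0$ it is Stanley's inequality~\cite{Stanley}. Part (iii) plays the role of~\cite[Lemma~2.2]{LO}.

\begin{proof}
Part (i) follows from the triangle inequality and the bound of the operator norm by the Frobenius norm, applied to the adjacency or biadjacency matrix.

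For (ii), the left side is convex in $\rho$ and vanishes at $0$, so we may add edges and assume that $G=K_c\vee(G-C)$. All degrees are then at least $c$. If $A$ is the adjacency matrix, the row of $A^2-(c-1)A$ indexed by $v$ has sum
\[
d(v)+\sum_{z\sim v}(d(z)-c)\le c+\sum_z(d(z)-c)=c(N-c)+2e(G-C).
\]
Averaging these row sums against a Perron vector gives (ii).

For (iii), let $G'$ consist of the edges meeting $C$. It arises from $S=S_{N,c}$ by deleting some number $m$ of edges. The vector $\mathbf u$ equal to $\lambda$ on $C$ and to $c\le\lambda$ elsewhere satisfies $A_S\mathbf u=\lambda\mathbf u$. Each deleted edge contributes at least $c$ to $\mathbf d=(A_S-A_{G'})\mathbf u$ at both of its ends, and every vertex is adjacent in $S$ to one of those ends. Hence $A_S\mathbf d\ge mc\mathbf1$, and
\[
A_{G'}^2\mathbf u\le A_SA_{G'}\mathbf u=\lambda^2\mathbf u-A_S\mathbf d\le(\lambda^2-mc/\lambda)\mathbf u .
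\]
Thus $mc/\lambda\le\lambda^2-\rho(G')^2\le2\lambda(\lambda-\rho(G'))$. Now apply (i).
\end{proof}

A \emph{profile} is a probability vector $\mathbf x=(a,b,c)$. Its \emph{mean} is $a+b/2$, and it is \emph{integral} if $b=0$. The profile of a function with values in $\{1,\frac12,0\}$ lists the proportions of its domain on which these values are taken. Put
\[
r(\mathbf x,\mathbf y)=\bigl\|\mathrm{diag}(\mathbf x)^{1/2}\,Q\,\mathrm{diag}(\mathbf y)^{1/2}\bigr\|,\qquad
Q=\begin{pmatrix}1&1&1\\1&1&0\\1&0&0\end{pmatrix}.
\]
If a graph $G$ on $N$ vertices has a half-integral fractional vertex cover with profile $\mathbf x$, then its adjacency matrix is dominated by a blow-up of $Q$, so $\rho(G)\le r(\mathbf x,\mathbf x)N$. In the same way $\rho(G)\le r(\mathbf x,\mathbf y)q$ if $G$ is bipartite with classes of size $q$ on which the cover has profiles $\mathbf x$ and $\mathbf y$. For an integral profile $\mathbf x$ of mean $x$, the value $r(\mathbf x,\mathbf x)$ is
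\[
\ell(x)=\tfrac12\bigl(x+\sqrt{4x-3x^2}\bigr),
\]
the larger root of $z^2-xz-x(1-x)$. The function $\ell$ is strictly increasing on $[0,\frac13]$, and $\lambda(N,s)=\ell(s/N)N+O(1)$.

\begin{lem}\label{lem:blocks}
\begin{enumerate}
\item[\rm(i)] $\ell(x)\le x+\frac13$ on $[0,1]$, with equality at $x=\frac13$; and $\ell(x)>2x$ for $0<x<\frac13$.
\item[\rm(ii)] $r(\mathbf x,\mathbf y)^2$ is convex in each argument. For integral profiles with means $x\ge y$ it is at most $x+y/3$. In particular $\rho(J_q(a,b))^2\le q(a+b/3)$ for $a\ge b$.
\item[\rm(iii)] Let $a\ge b$, let $G$ arise from $J=J_q(a,b)$ by adding a set $M$ of edges between the classes, and suppose $\rho=\rho(G)>0$. Then
\[
\rho^2-\rho(J)^2\le\frac2\rho\sum_{yz\in M}\sqrt{d_G(y)d_G(z)}\le5|M| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The quadratic defining $\ell(x)$ equals $(x-\frac13)^2$ at $z=x+\frac13$ and $x(3x-1)$ at $z=2x$. This gives (i).

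For (ii), as in the proof of~\cite[Lemma~3.1]{LO}, the number $r^2$ is the largest eigenvalue of the symmetric matrix $\mathrm{diag}(\mathbf y)^{1/2}Q\,\mathrm{diag}(\mathbf x)\,Q\,\mathrm{diag}(\mathbf y)^{1/2}$, which is linear in $\mathbf x$. So $r^2$ is convex in $\mathbf x$, and by symmetry in $\mathbf y$. For integral profiles, $r^2=x$ when $y=0$, and $r^2=\ell(x)^2=x(\ell(x)+1-x)\le4x/3$ when $y=x$. Convexity in $y$ finishes (ii).

For (iii), take nonnegative unit singular vectors $\mathbf u,\mathbf v$ of the biadjacency matrix of $G$ for $\rho$. Cauchy--Schwarz gives $\rho u_y\le\sqrt{d_G(y)}$ and $\rho v_z\le\sqrt{d_G(z)}$. Since $\rho\le\rho(J)+\sum_{yz\in M}u_yv_z$, the first inequality follows. For $yz\in M$ with $y$ in the first class,
\[
d_G(y)d_G(z)=(b+d_M(y))(a+d_M(z))\le2aq+d_M(y)d_M(z),
\]
and $aq\le\rho^2$. Testing the biadjacency matrix of $M$ on the square roots of its degrees gives $\sum_{yz\in M}\sqrt{d_M(y)d_M(z)}\le\rho(M)|M|\le\rho|M|$. So the sum in (iii) is at most $(1+\sqrt2)\rho|M|$.
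\end{proof}

The next lemma is a form of the argument of Bollob\'as, Daykin and Erd\H os~\cite{BDE}. The one after it is a weak form of a theorem of Daykin and H\"aggkvist~\cite{DH}.

\begin{lem}\label{lem:greedy}
If $F$ is a $k$-graph on at most $n$ vertices with $\nu(F)\le t$, then there is a set $S$ of vertices such that $j=t-|S|$ satisfies $\nu(F-S)\le j$ and $e(F-S)\le k^2j^2n^{k-2}$.
\end{lem}

\begin{proof}
As long as some vertex is covered by every maximum matching, delete it. Each deletion lowers $\nu$ by one, so the deleted set $S$ has $\nu(F-S)\le j$. Every vertex of $F-S$ is missed by some maximum matching, and all its edges meet that matching. Hence $\Delta_1(F-S)\le kjn^{k-2}$. The at most $kj$ vertices of a maximum matching cover all edges.
\end{proof}

\begin{lem}\label{lem:box}
For large $t$, a $k$-partite $k$-graph with classes of size $t$ has a perfect matching if each vertex lies in at most $t^{k-1}/(2k)$ transversals that are not edges.
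\end{lem}

\begin{proof}
Partition the vertices into $t$ transversals, as many as possible being edges, and suppose that one of them, $e_0$, is not an edge. Choose distinct further members $e_1,\dots,e_{k-1}$ at random. For $i\in\mathbb Z_k$, let $e_i'$ take its vertex in class $j$ from $e_{i+j}$, for each $j\in\mathbb Z_k$. Each $e_i'$ contains a fixed vertex of $e_0$ and determines the random choice. So it is a non-edge with probability at most $t^{k-1}/\bigl(2k(t-1)\cdots(t-k+1)\bigr)<1/k$. For some choice all the $e_i'$ are edges, which improves the partition.
\end{proof}

We also need Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[Kahn~\cite{Kahn}]\label{thm:kahn}
For every $k$ and $\xi>0$ there is $\delta>0$ with the following property. If $f$ is a fractional matching of a $k$-graph $F$ and $\sum_{e\supseteq\{x,y\}}f(e)\le\delta$ for all distinct vertices $x,y$, then $\nu(F)\ge(1-\xi)\sum_ef(e)$.
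\end{thm}

\section{Fractional stability}\label{sec:fs}

Let $H$ be a $k$-graph of order $n$ with vertex set $V$, and let $w:V\to[0,1]$. An edge $e$ is \emph{light} if $w(e)<1$. We call $w$ an \emph{$\varepsilon$-cover} if at most $\varepsilon n^k$ edges are light and some $(k-2)$-set of weight zero lies in at most $\varepsilon n^2$ light edges. In the partite setting we require such a vertex in each of the three classes.

We use the rounding from the proof of~\cite[Lemma~3.6]{LO}. For $0<t<\frac12$, let $w_t(v)$ be $0$, $\frac12$ or $1$ according as $w(v)<t$, $t\le w(v)\le1-t$ or $w(v)>1-t$. Then $w(x)+w(y)\ge1$ implies $w_t(x)+w_t(y)\ge1$. If $t<1/k$, every edge on which $w_t$ vanishes is light. Moreover, $w(v)$ is the average of $w_t(v)$ over $t\in(0,\frac12)$. Markov's inequality, applied to $w_t(V)-\min_{t'}w_{t'}(V)$, therefore gives
\begin{equation}\label{eq:round}
\min_tw_t(V)\ge w(V)-o(n)\quad\Longrightarrow\quad w_t(V)\le w(V)+o(n)\ \text{ for some }t<\tfrac1{2k}.
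\end{equation}

\medskip\noindent\emph{The partite case.}

\begin{lem}\label{lem:bipineq}
If profiles $\mathbf x,\mathbf y$ have means $x\ge y$ with $2x+y\le1$, then $r(\mathbf x,\mathbf y)^2\le x+y/2$. Equality requires that $y=0$ and that $\mathbf x$ is integral.
\end{lem}

\begin{proof}
If $y=0$, then $r^2$ is the first coordinate of $\mathbf x$, and the claim is clear. Let $y>0$. The profile $\mathbf x$ is a convex combination of $(x,0,1-x)$ and $(0,2x,1-2x)$, and similarly for $\mathbf y$. At the four resulting pairs of profiles, $r^2$ is at most
\[
x+y/3,\qquad x,\qquad y,\qquad 4xy ,
\]
the first by Lemma~\ref{lem:blocks}(ii). Each is less than $x+y/2$; for the last, $4xy<(2x+y)^2/2\le x+y/2$. Convexity in each argument completes the proof.
\end{proof}

\begin{thm}\label{thm:fsp}
Fix $0<\alpha\le1$. Let $H$ be $q$-balanced $3$-partite with $\sigma(H)^2\ge(\frac\alpha2-o(1))q^2$, and let $w$ be an $o(1)$-cover with $w(V)\le(\alpha+o(1))q$. Then, along a subsequence and after relabelling the classes, there are $X_1\subseteq V_1$ and $X_2\subseteq V_2$, each of size $(\frac\alpha2+o(1))q$, such that only $o(q^3)$ edges avoid $X_1\cup X_2$.
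\end{thm}

\begin{proof}
In each class take the vertex given by the definition of an $o(1)$-cover, and delete from its link the pairs that come from light edges. Between any two classes we obtain a graph that is covered by every $w_t$ and has $\rho^2\ge(\frac\alpha2-o(1))q^2$.

Choose $t$ arbitrarily for each member of the sequence. Let $(\mathbf x_1,\mathbf x_2,\mathbf x_3)$ be a limit point of the profiles of $w_t$ on the classes, labelled so that the means satisfy $x_1\ge x_2\ge x_3$. Then $r(\mathbf x_i,\mathbf x_j)^2\ge\alpha/2$ for $i\ne j$. If $x_1+x_2+x_3\le\alpha$, Lemma~\ref{lem:bipineq} gives
\[
\frac\alpha2\le r(\mathbf x_2,\mathbf x_3)^2\le x_2+\frac{x_3}2\le\frac{x_1+x_2+x_3}2\le\frac\alpha2 .
\]
So equality holds throughout, $x_3=0$, $x_1=x_2=\alpha/2$, and $\mathbf x_2$ is integral. The same lemma for $(\mathbf x_1,\mathbf x_3)$ shows that $\mathbf x_1$ is integral.

In particular the sum of the means is never below $\alpha$, so $\min_tw_t(V)\ge(\alpha-o(1))q$. By \eqref{eq:round} we can choose $t<\frac16$ for which the equality case occurs in the limit. Put $X_i=\{v\in V_i:w_t(v)>0\}$. Then $X_1$ and $X_2$ have the stated size, $|X_3|=o(q)$, and every edge avoiding $X_1\cup X_2\cup X_3$ is light.
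\end{proof}

\medskip\noindent\emph{The non-partite case.}
The next inequality is a continuous relative of the theorem of Feng, Yu and Zhang~\cite{FYZ} on graphs with given matching number.

\begin{lem}\label{lem:ineq}
If a profile $\mathbf x$ has mean $x\le\frac13$, then $r(\mathbf x,\mathbf x)\le\ell(x)$. Equality requires that $\mathbf x$ is integral or $\mathbf x=(0,\frac23,\frac13)$.
\end{lem}

\begin{proof}
Write $\mathbf x=(a,b,c)$ and $\ell=\ell(x)$. We may assume $b>0$. If $a=0$, then $r=b=2x$ and Lemma~\ref{lem:blocks}(i) applies. Otherwise $r$ is the Perron root of the irreducible matrix $P=Q\,\mathrm{diag}(\mathbf x)$. Since $\ell\ge2x=2a+b$, the vector $\mathbf u=(1,\frac a{\ell-b},\frac a\ell)^{\top}$ is positive. The last two coordinates of $P\mathbf u$ and $\ell\mathbf u$ agree, while
\[
\ell\,(P\mathbf u)_1=a\ell+a(1-a)+\frac{ab^2}{\ell-b}\le a\ell+a(1-a)+\frac{b^2}2 .
\]
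From $\ell^2=x\ell+x(1-x)$ we get
\[
\ell^2-a\ell-a(1-a)=\frac b2(\ell+1-x-a)>\frac{b^2}2 .
\]
Thus $(P\mathbf u)_1<\ell$, and $r<\ell$.
\end{proof}

\begin{thm}\label{thm:fsn}
Fix $0<\alpha\le1/k$. Let $H$ be a $k$-graph of order $n$ with $\sigma(H)\ge(\ell(\alpha)-o(1))n$, and let $w$ be an $o(1)$-cover with $w(V)\le(\alpha+o(1))n$. Then, along a subsequence, there is a set $X$ for which one of the following holds.
\begin{enumerate}
\item[\rm(E1)] $|X|=(\alpha+o(1))n$ and $|E(H)\setminus T_1(X)|=o(n^k)$.
\item[\rm(E2)] $k=3$, $\alpha=\frac13$, $|X|=(\frac23+o(1))n$ and $|E(H)\setminus T_2(X)|=o(n^3)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be the set of weight zero given by the definition. Let $G$ be the graph on $V$ formed by the edges $xy$ of $L_H(U)$ with $w(x)+w(y)\ge1$. Then $\rho(G)\ge(\ell(\alpha)-o(1))n$, and every $w_t$ covers $G$. However $t$ is chosen, each limit point $\mathbf x$ of the profile of $w_t$ has $r(\mathbf x,\mathbf x)\ge\ell(\alpha)$. By Lemma~\ref{lem:ineq} its mean is at least $\alpha$. By \eqref{eq:round}, we may choose $t<\frac1{2k}$ and a subsequence along which the profile converges to a limit $\mathbf x$ of mean $\alpha$. This limit gives equality in Lemma~\ref{lem:ineq}. If it is integral, then $X=\{v:w_t(v)>0\}$ satisfies (E1).

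Otherwise $\mathbf x=(0,\frac23,\frac13)$, so $\alpha=\frac13$ and $k=3$. Put $X=\{v:w_t(v)=\frac12\}$. All but $o(n^2)$ edges of $G$ lie inside $X$, and $2e(G)\ge(\frac49-o(1))n^2$. So $G$ misses only $o(n^2)$ pairs inside $X$. The vertices with $w<\frac12$ are independent in $G$, so $X$ contains only $o(n)$ of them. Since $w(V)\le(\frac13+o(1))n$, it follows that only $o(n)$ vertices of $X$ have $w\ge0.6$. Outside $X$, all but $o(n)$ vertices have $w<\frac16$. Hence all but $o(n^3)$ triples outside $T_2(X)$ have weight less than one, and (E2) holds.
\end{proof}

\section{From stability to matchings}\label{sec:pm}

\subsection{Absorbing sets}\label{sec:absorb}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} in the lattice form developed by Han~\cite{Han}, which builds on work of Keevash and Mycroft~\cite{KM}. Case (b) below reflects a fact that Han~\cite{HanII} found for minimum $(k-2)$-degree: divisibility barriers vanish when two vertices may be left uncovered. Case (c) is similar to~\cite[Lemma~4.4]{LO}.

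\begin{lem}\label{lem:abs}
For $k\ge3$ and $c,\mu>0$ there is $\eta>0$ such that the following holds for large $n$. Let $H$ be a $k$-graph of order $n$ satisfying one of the conditions
\begin{enumerate}
\item[\rm(a)] $\sigma(H)\ge(\frac12+c)n$;
\item[\rm(b)] $k\ge5$ and $\sigma(H)\ge cn$;
\item[\rm(c)] $k=3$, $H$ is $q$-balanced $3$-partite, and $\sigma(H)\ge0.7q$.
\end{enumerate}
Then there is a set $R$ of at most $\mu n$ vertices, meeting the classes equally in case {\rm(c)}, with this property. If some matching of $H-R$ misses at most $\eta n$ vertices of $H-R$, then $H$ has a matching missing at most $k-1$ vertices in case {\rm(a)}, at most $k+1$ in case {\rm(b)}, and none in case {\rm(c)}.
\end{lem}

\begin{proof}
We may assume $c\le\frac15$, so that $\sigma(H)\ge cn$ in all cases. Each link has at least $c^2n^2/2$ edges, so each vertex has degree at least $\kappa n^{k-1}$ for some $\kappa=\kappa(k,c)>0$. Choose $\varepsilon\ll\kappa,c,\mu$ and an integer $m$ with $(1-\kappa)^m\le\varepsilon/9$. Put $\xi=\varepsilon/(3m)$, choose $\theta\ll\omega\ll\beta\ll\xi$, and put $\eta=\omega\theta/8$.

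\medskip\noindent\emph{The partition.}
Let $N(v)$ be the family of $(k-1)$-sets forming an edge with $v$. Call $u,v$ \emph{close} if $|N(u)\cap N(v)|\ge\beta n^{k-1}$. Choose $(k-1)$-sets $f_1,\dots,f_m$ independently and uniformly, and put $W_i=\{v:f_i\in N(v)\}$. The expected number of vertices in no $W_i$ is at most $\varepsilon n/9$. Call a pair \emph{bad} if it lies in some $W_i$ and is not close; the expected number of bad pairs is at most $k!\,m\beta n^2\le\sqrt\beta\,n^2/3$. Fix a choice for which these two numbers are at most $\varepsilon n/3$ and $\sqrt\beta\,n^2$.

Discard the vertices in no $W_i$ and those in more than $\beta^{1/4}n$ bad pairs. Assign each other vertex to the first $W_i$ containing it, and discard the resulting parts of size less than $\xi n$. We obtain a set $P_0$ of at most $\varepsilon n$ discarded vertices and parts $P_1,\dots,P_p$ of size at least $\xi n$, where $p\le m$. In case (c) each part lies within a class.

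For distinct $u,v$ in one part $P_i$ with $i\ge1$, at least $\xi n/2$ vertices $x$ are close to both. Given such an $x$, choose disjoint $f\in N(u)\cap N(x)$ and $f'\in N(x)\cap N(v)$ avoiding $u$ and $v$. The set $\{x\}\cup f\cup f'$ has a perfect matching after adding either $u$ or $v$. We call it a \emph{connector} for $u,v$. There are at least $\beta^3n^{2k-1}$ connectors for $u,v$.

\medskip\noindent\emph{The group.}
The \emph{type} of a set $X$ disjoint from $P_0$ is the vector $(|X\cap P_i|)_{i=1}^p$. A type is \emph{rich} if at least $\beta n^k$ edges have it. Let $\Gamma$ be the quotient of $\mathbb Z^p$ by the subgroup generated by the rich types, and let $\varphi(X)\in\Gamma$ be the image of the type of $X$. Put $\Phi=\{\varphi(v):v\notin P_0\}$, and write $j\Phi$ for the $j$-fold sumset.

At most $m^k\beta n^k$ edges have a type that is not rich. By averaging, every type of $(k-2)$-set has a representative $U$ lying in at most $\varepsilon n^2$ such edges. Let $G_U$ consist of the edges $xy$ of $L_H(U)-P_0$ with $\varphi(x)+\varphi(y)=-\varphi(U)$. At most $2\varepsilon n^2$ link edges are lost, so
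\[
\rho(G_U)\ge\sigma(H)-2\sqrt\varepsilon\,n>0 .
\]
Each component of $G_U$ lies within one fibre of $\varphi$ or is bipartite between two fibres.

In case (a) we have $\rho(G_U)>n/2$, which a bipartite component cannot achieve. So some fibre $\varphi^{-1}(g)$ has more than $n/2$ vertices and $\varphi(U)=-2g$. This $g$ does not depend on $U$. Hence $(k-2)\Phi=\{-2g\}$, which gives $\Phi=\{g\}$ and $kg=0$.

In case (b) we have $-(k-2)\Phi\subseteq2\Phi$, so $|2\Phi|\le|3\Phi|\le|(k-2)\Phi|\le|2\Phi|$. Thus $2\Phi+g=3\Phi$ for every $g\in\Phi$, and $2\Phi$ is invariant under the subgroup $\Gamma_0$ generated by $\Phi-\Phi$. Fix $g\in\Phi$. Since $2\Phi\subseteq2g+\Gamma_0$, we conclude that
\begin{equation}\label{eq:coset}
j\Phi=jg+\Gamma_0\qquad(j\ge2).
\end{equation}
In particular $|\Gamma_0|\le m^2$. A rich type exists, so $kg\in\Gamma_0$ and $|\Gamma|\le km^2$.

In case (c), take fibres within the classes. For each representative vertex $v$, the other two classes contain fibres whose sizes have product greater than $0.48q^2$ and whose values add up to $-\varphi(v)$. Both fibres are larger than $0.48q$, and one is larger than $0.69q$. So at least two classes contain a fibre larger than $0.69q$, and in such a class no other fibre is larger than $0.48q$. It follows that $\varphi$ is constant on the third class outside $P_0$. Now all three classes contain a fibre larger than $0.69q$, and the same reasoning applies to each of them. Hence $\varphi$ vanishes on every transversal avoiding $P_0$.

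\medskip\noindent\emph{Absorbers.}
Let $\mathcal X$ be the family of nonempty sets $X$ disjoint from $P_0$ with $|X|\le km^2$ and $\varphi(X)=0$. An \emph{absorber} for $X$ is a set $D$ disjoint from $X$ such that $H[D]$ and $H[D\cup X]$ both have perfect matchings.

For $X\in\mathcal X$, the type of $X$ plus a sum of rich types equals another sum of rich types. The number of summands can be bounded in terms of $k$ and $m$, because there are boundedly many possibilities for $p$, for the set of rich types and for the type of $X$. Choose disjoint matchings $M_1,M_2$ avoiding $X$ whose edges have the types in the two sums. Pair the vertices of $X\cup V(M_1)$ with those of $V(M_2)$ within the parts, and choose disjoint new connectors for the pairs. Let $D$ be the union of $V(M_1)$, $V(M_2)$ and the connectors. Using the connectors with $V(M_2)$ and adding $M_1$ matches $D$. Using them with $X\cup V(M_1)$ and adding $M_2$ matches $D\cup X$. By adding further edges we can give $D$ a fixed size $h=h(k,m)$. Each edge has at least $\beta n^k/2$ choices and each connector at least $\beta^3n^{2k-1}/2$. So every $X\in\mathcal X$ has at least $\omega n^h$ absorbers of size $h$.

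\medskip\noindent\emph{Selection.}
Select each $h$-set that has a perfect matching independently with probability $\theta n^{1-h}$. By the inequalities of Markov and Chernoff, some outcome has at most $3\theta n$ sets, at most $3h\theta^2n$ intersecting pairs, and at least $\omega\theta n/2$ absorbers for every $X\in\mathcal X$. Deleting one set from each intersecting pair leaves a disjoint family $\mathcal D$ with at least $2\eta n$ absorbers for every $X$.

In case (b) let $Z$ consist of $k+1$ vertices from each of $P_1,\dots,P_p$, chosen outside $\bigcup\mathcal D$. In the other cases put $Z=\emptyset$. Since $\varepsilon\ll\kappa$, we can cover $P_0\setminus\bigcup\mathcal D$ one vertex at a time by a matching $M_0$ of at most $\varepsilon n$ edges avoiding $Z\cup\bigcup\mathcal D$. Put $R=Z\cup V(M_0)\cup\bigcup\mathcal D$.

Suppose that a matching of $H-R$ misses a set $W'$ of at most $\eta n$ vertices. Then $W=W'\cup Z$ avoids $P_0$, has at most $2\eta n$ vertices, and has $|W|\equiv n\pmod k$. In case (a), remove at most $k-1$ vertices and split the rest of $W$ into $k$-sets. In case (c), split $W$ into transversals. In case (b), take $d\in\{2,\dots,k+1\}$ with $d\equiv n\pmod k$. Then $\varphi(W)\in dg+\Gamma_0$, so by \eqref{eq:coset} we can remove $d$ vertices of $Z$ from $W$ and leave a set with image $0$. Among any $|\Gamma|$ elements of $\Gamma$, some nonempty subfamily has sum $0$, so this set splits into members of $\mathcal X$. In every case the pieces belong to $\mathcal X$, and we absorb them into distinct members of $\mathcal D$.
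\end{proof}

\subsection{The nonextremal case}\label{sec:nonextremal}

The use of fractional covers to control matchings under degree conditions goes back to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}. Here we dualize Theorem~\ref{thm:kahn} directly.

\begin{lem}\label{lem:cover}
Let $\varepsilon,\zeta>0$ and let $n$ be large. Every $k$-graph $F$ of order $n$ with $k\nu(F)\le(1-\zeta)n$ has an $\varepsilon$-cover of total weight at most $\nu(F)+\varepsilon n$. The same holds in the balanced $3$-partite setting.
\end{lem}

\begin{proof}
Choose $\xi\ll\varepsilon,\zeta$ and take $\delta$ from Theorem~\ref{thm:kahn}. Among the fractional matchings with weight at most $\delta$ on every pair, let $f$ have the largest total weight $|f|$. Then $|f|\le\nu(F)+\xi n$. Linear programming duality gives nonnegative weights $g$ on vertices and $h$ on pairs with
\[
g(e)+\sum_{P\subseteq e}h(P)\ge1\quad(e\in E(F)),\qquad g(V(F))+\delta\sum_Ph(P)=|f| .
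\]
Put $w=\min\{1,g/(1-\xi)\}$. Its total weight is at most $\nu(F)+\varepsilon n$. A light edge has $g(e)<1-\xi$, so its pairs carry $h$-weight more than $\xi$. As $\sum_Ph(P)\le n/\delta$, at most $n^{k-1}/(\delta\xi)$ edges are light.

By complementary slackness, every vertex with $g(v)>0$ has weight one under $f$. So at least $n-k|f|\ge\zeta n/2$ vertices have $w(v)=0$. In the partite setting each class has at least $n/3-|f|\ge\zeta n/6$ such vertices. Averaging over the $(k-2)$-subsets of such a set gives one that lies in $O(n)$ light edges.
\end{proof}

\begin{thm}\label{thm:nonext}
Consider a sequence of hypergraphs $H$ and integers $s$ with $\nu(H)\le s$.
\begin{enumerate}
\item[\rm(i)] If they satisfy the hypotheses of Theorem~\ref{thm:nonpartite} and $s/n\to\alpha>0$, then {\rm(E1)} or {\rm(E2)} holds along a subsequence.
\item[\rm(ii)] If they satisfy the hypotheses of Theorem~\ref{thm:partite} and $s/q\to\alpha>0$, then the conclusion of Theorem~\ref{thm:fsp} holds.
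\end{enumerate}
\end{thm}

\begin{proof}
The spectral hypotheses of Theorems~\ref{thm:fsn} and~\ref{thm:fsp} are satisfied. It therefore suffices to show, for each fixed $0<\varepsilon<\frac12$, that all large members have an $\varepsilon$-cover of weight at most $s+2\varepsilon n$, where $n=3q$ in (ii). If $\alpha<1/k$ in (i), or $\alpha<1$ in (ii), this follows from Lemma~\ref{lem:cover}.

In the remaining cases apply Lemma~\ref{lem:abs} with $\mu=\varepsilon$. In (i) with $k\le5$, condition (a) holds because $\ell(1/k)\ge\ell(\frac15)>0.51$. In (i) with $k\ge6$, either (a) holds by hypothesis, or (b) holds and $n\ge k(s+1)+2$. In (ii), condition (c) holds. In each case the matching of $H$ described in Lemma~\ref{lem:abs} would have at least $s+1$ edges. So every matching of $H-R$ misses more than $\eta n$ of its vertices. Apply Lemma~\ref{lem:cover} to $H-R$ with $\zeta=\eta$, and extend the cover by giving weight one to each vertex of $R$.
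\end{proof}

\subsection{The extremal case}\label{sec:extremal}

As in~\cite[Section~4.3]{LO}, we reassign the atypical vertices, correct the size of the barrier with a small matching, and finish with Lemma~\ref{lem:box}.

\medskip\noindent\emph{The non-partite case.}

\begin{lem}\label{lem:defect}
There is $c_k>0$ such that the following holds for large $n\ge ks$. Let $H$ be a $k$-graph of order $n$ with $\sigma(H)\ge\lambda(n-k+2,s)$ and with no vertex cover of size $s$. If $C$ is a set of $s-t$ vertices, where $0\le t\le c_kn$, then $\nu(H-C)\ge t+1$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{lem:greedy} enlarges $C$ to a set $C'$ of size $c=s-j$, where $0\le j\le t$ and $e(H-C')\le k^2j^2n^{k-2}$. As $C'$ is not a vertex cover, $j\ge1$. Put $N=n-k+2$ and $\lambda=\lambda(N,s)\ge s$. For each $(k-2)$-set $U$ disjoint from $C'$, Lemma~\ref{lem:basic}(ii) gives
\[
2e(L_H(U)-C')\ge\lambda^2-(c-1)\lambda-c(N-c)=j(\lambda+N-s-c)\ge jn/2 .
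\]
Summing over $U$ gives $\binom k2e(H-C')\ge\binom{n-s}{k-2}jn/4$. This contradicts the upper bound when $c_k$ is small.
\end{proof}

\begin{lem}\label{lem:ext1}
Suppose that $n\ge k(s+1)$, $s/n\to\alpha>0$, $\sigma(H)\ge\lambda(n-k+2,s)$, and {\rm(E1)} holds. Then for large $n$, $H$ has a matching of size $s+1$ or a vertex cover of size $s$.
\end{lem}

\begin{proof}
Assume that there is no such cover. For a vertex $v$, let $b(v)$ count the edges $e\ni v$ for which $e\setminus\{v\}$ avoids $X$. Let $m(v)$ count the non-edges $e\ni v$ for which $e\setminus\{v\}$ has one or two vertices in $X$. Each such non-edge is the union of a $(k-2)$-set $U\ni v$, with $U\setminus\{v\}$ disjoint from $X$, and a nonadjacent pair of $L_H(U)$ meeting $X$. By Lemma~\ref{lem:basic}(iii), a given $U$ has at most $\frac{4n}\alpha\bigl(o(n)+\sqrt{2e(L_H(U)-X)}\bigr)$ such pairs. There are at most $n^{k-3}$ sets $U$, and their values $e(L_H(U)-X)$ sum to $\binom{k-1}2b(v)$. So Cauchy--Schwarz gives a constant $K=K(k,\alpha)$ with
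\begin{equation}\label{eq:mv}
m(v)\le K\sqrt{b(v)n^{k-1}}+o(n^{k-1}).
\end{equation}
By (E1), $\sum_{v\notin X}b(v)=o(n^k)$. Summing \eqref{eq:mv} over $v\notin X$ shows that only $o(n^k)$ non-edges have one or two vertices in $X$. Choose $X^*\subseteq X$ with $|X\setminus X^*|=o(n)$ such that each vertex of $X^*$ lies in $o(n^{k-1})$ of these non-edges.

Fix $\beta\ll\alpha$. The set $\{v:b(v)\ge\beta n^{k-1}\}$ contains $X^*$ and has $o(n)$ vertices outside $X$. If it has more than $s+1$ vertices, remove vertices of $X^*$ from it until $s+1$ remain. Call the result $A$ and its complement $B$. Then $|A\triangle X|=o(n)$, and $|A|=s+1-j$ with $0\le j=o(n)$.

Call a $k$-set \emph{crossing} if it has exactly one vertex in $A$. At any vertex, only $o(n^{k-1})$ sets have another vertex in $A\triangle X$. Hence each vertex of $A$ lies in at least $\beta n^{k-1}/2$ crossing edges. Also each vertex of $B\cup X^*$ lies in at most $2K\sqrt\beta\,n^{k-1}$ crossing non-edges. This follows from the choice of $X^*$ for its vertices, whichever side they are on, and from \eqref{eq:mv} for the other vertices of $B$.

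Take $j$ disjoint edges inside $B$; for $j\ge1$ they exist by Lemma~\ref{lem:defect} with $C=A$ and $t=j-1$. Extend them greedily by crossing edges to a matching $M$ of size $o(n)$ covering $A\setminus X^*$. Exactly $u=s+1-|M|$ vertices of $A$ remain uncovered. Since $n\ge k(s+1)$, at least $(k-1)u$ vertices of $B$ remain uncovered. Choose $k-1$ disjoint $u$-sets among the latter. As $u=(\alpha-o(1))n$ and $\beta\ll\alpha$, Lemma~\ref{lem:box} supplies $u$ further edges.
\end{proof}

\begin{lem}\label{lem:ext2}
Suppose that $k=3$, $n\ge3s+3$, $s/n\to\frac13$, $\sigma(H)\ge\lambda(n-1,s)$, and {\rm(E2)} holds. Then for large $n$, conclusion {\rm(i)} or {\rm(iii)} of Theorem~\ref{thm:nonpartite} holds.
\end{lem}

\begin{proof}
The quadratic defining $\lambda(n-1,s)$ equals $s(3s+3-n)$ at $2s$. So $\lambda(n-1,s)\ge2s$, with equality only if $n=3s+3$. By Lemma~\ref{lem:basic}(ii) with $c=0$, every vertex has degree at least $\binom{2s+1}2$.

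Let $b(v)$ count the edges of $L_H(v)$ not contained in $X$. The degree bound shows that $L_H(v)$ misses at most $b(v)+o(n^2)$ pairs inside $X$. By (E2), $\sum_{v\notin X}b(v)=o(n^3)$. So only $o(n^3)$ non-edges have exactly two vertices in $X$. Choose $X^*\subseteq X$ with $|X\setminus X^*|=o(n)$ such that each vertex of $X^*$ lies in $o(n^2)$ of these non-edges.

Put $\beta=10^{-3}$, $A=\{v:b(v)\ge\beta n^2\}$ and $B=V\setminus A$. Then $X^*\subseteq A$ and $|A\triangle X|=o(n)$, so $|A|=2s+2-j$ with $|j|=o(n)$. Each vertex of $A$ lies in at least $\beta n^2/2$ edges meeting $B$. Each vertex of $B\cup X^*$ lies in at most $2\beta n^2$ non-edges with exactly two vertices in $A$.

Let $F$ consist of the edges with at least two vertices in $B$. Then $e(F)=o(n^3)$. The degree in $F$ is at most $2\beta n^2$ on $B$ and at most $\binom{|B|}2$ on $A$, so $\Delta_1(F)\le(\frac1{18}+o(1))n^2$. We claim that $\nu(F)\ge j$ unless (iii) holds. If $j=1$ and $F$ is empty, then $E(H)\subseteq T_2(A)$ and $\sigma(H)\le2s$, which gives (iii). If $j\ge2$, every $v\in B$ has
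\[
d_F(v)\ge\binom{2s+1}2-\binom{|A|}2\ge(j-1)|A| .
\]
Hence $e(F)\ge(j-1)|A||B|/3=(j-1)(\frac2{27}+o(1))n^2$. If $\nu(F)\le j-1$, however, Lemma~\ref{lem:greedy} gives a set $S$ with $|S|\le j-1$ and
\[
e(F)\le|S|\Delta_1(F)+9(j-1-|S|)^2n\le(j-1)\bigl(\tfrac1{18}+o(1)\bigr)n^2 .
\]
Since $\frac1{18}<\frac2{27}$, the claim follows.

Take $\max\{j,0\}$ disjoint edges of $F$. Extend them greedily, by edges meeting $B$, to a matching $M$ of size $o(n)$ covering $A\setminus X^*$. Put $u=s+1-|M|$, and let $a$ and $b$ be the numbers of uncovered vertices in $A$ and $B$. Then $a\ge2u$ and $a+b\ge3u$.

Suppose that $b<u$; note that $u-b=o(n)$. Every set $A'\subseteq A$ with $|A\setminus A'|=o(n)$ contains an edge. Indeed, otherwise take $v\in A'$ with $d_F(v)=o(n^2)$. Its link becomes bipartite after deleting $o(n^2)$ edges, so $\sigma(H)\le n/2+o(n)$, which is false. We may therefore add $u-b$ edges inside $A$ to $M$. This replaces $u$ by $b$, and $a$ by $a-3(u-b)\ge2b$.

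So we may assume that $a\ge2u$ and $b\ge u$, where $u=(\frac13-o(1))n$. Choose two disjoint uncovered $u$-sets in $A$ and one in $B$. As $2\beta n^2\le u^2/6$, Lemma~\ref{lem:box} supplies the last $u$ edges.
\end{proof}

\medskip\noindent\emph{The partite case.}
The next lemma extends~\cite[Theorem~4.15]{LO} from sets of size near $q$ to sets of any size. The argument with intersecting links is adapted from that proof.

\begin{lem}\label{lem:defectp}
Let $q$ be large and $2\le s<q$. Let $H$ be $q$-balanced $3$-partite with $\sigma(H)\ge\tau(q,s)$ and with no vertex cover of size $s$. Suppose that $C$ has $s-t$ vertices, at most $0.6q$ in each class, where $0\le t\le q/2000$. Then $\nu(H-C)\ge t+1$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{lem:greedy} enlarges $C$ to a set $C'$ of size $s-j$, where $0\le j\le t$, such that $F=H-C'$ has $\nu(F)\le j$ and $e(F)\le27j^2q$. As $C'$ is not a vertex cover, $j\ge1$. Label the classes so that the numbers $c_i=|C'\cap V_i|$ satisfy $c_1\ge c_2\ge c_3$. Then $2c_2+c_3\le s-j$ and $c_1\le0.7q$. For $v\in V_1\setminus C'$ we have
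\[
L_H(v)\subseteq J_q(c_2,c_3)\cup L_F(v).
\]
Some such $v$ has $d_F(v)\le90j^2$. With $a=\lfloor s/2\rfloor$, Lemma~\ref{lem:blocks}(ii) and (iii) give
\[
aq\le\tau(q,s)^2\le q(c_2+c_3/3)+450j^2<q(c_2+c_3/3+j/4).
\]
So $D=a-c_2-c_3/3$ is less than $j/4$. On the other hand, $D\ge j/2$ if $s$ is even, and $D\ge(j-1)/2+c_3/6$ if $s$ is odd. Since $3D$ is an integer, the only possibility is
\[
s=2a+1,\qquad j=1,\qquad c_2=a\ge1,\qquad c_3=0 .
\]

Now any two edges of $F$ meet. No vertex lies in all of them, since adding it to $C'$ would give a vertex cover of size $s$. For distinct $v,v'\in V_1\setminus C'$, every edge of $L_F(v)$ meets every edge of $L_F(v')$. Suppose that each of these links has at least three edges. None of them is a matching, since one edge cannot meet three disjoint edges. So some $L_F(v)$ has two edges with a common end $x$. Their other ends lie in one class, so every edge of every other link contains $x$. Exchanging the roles of $v$ and another vertex shows that every edge of $L_F(v)$ contains $x$ too. This is a contradiction.

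Hence some $v\in V_1\setminus C'$ has $d_F(v)\le2$. In $J_q(a,0)\cup L_F(v)$, the two ends of an edge of $L_F(v)$ have degrees at most $2$ and $a+2\le3a$. The first inequality of Lemma~\ref{lem:blocks}(iii) gives $\rho(L_H(v))^2\le aq+4\sqrt{6/q}$. But applying the biadjacency matrix of $J_q(a,1)$ to the all-ones vector gives $\tau(q,s)^2\ge aq+(q-a)/q>aq+\frac12$. For large $q$ this contradicts $\sigma(H)\ge\tau(q,s)$.
\end{proof}

\noindent\emph{Remark.} The same argument handles $s=1$ for all $q\ge2$. If $\sigma(H)>1$, every link has two edges with a common end. If also $\nu(H)\le1$, then all edges share a vertex, and the other vertices of its class are isolated, which is impossible. The transversals meeting a fixed transversal in at least two vertices have $\nu=\sigma=1$. So the threshold for $s=1$ is $1$.

\begin{lem}\label{lem:extp}
Suppose that $s<q$, $s/q\to\alpha>0$, $\sigma(H)\ge\tau(q,s)$, and the conclusion of Theorem~\ref{thm:fsp} holds. Then for large $q$, $H$ has a matching of size $s+1$ or a vertex cover of size $s$.
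\end{lem}

\begin{proof}
Assume that there is no such cover. By Lemma~\ref{lem:basic}(i), every degree is at least $(\frac\alpha2-o(1))q^2$. For $i\in\{1,2\}$ and $v\in V_i$, let $b(v)$ count the edges at $v$ that avoid $X_{3-i}$. Then $L_H(v)$ misses at most $b(v)+o(q^2)$ pairs of $X_{3-i}\times V_3$. The sum of $b(v)$ over $V_i\setminus X_i$ is $o(q^3)$. So all but $o(q^3)$ transversals with exactly one vertex in $X_1\cup X_2$ are edges.

Put $\beta=\alpha^2/100$, $A_i=\{v\in V_i:b(v)\ge\beta q^2\}$ and $A=A_1\cup A_2$. The preceding estimates give $|A_i\triangle X_i|=o(q)$. Call a transversal \emph{crossing} if it has exactly one vertex in $A$. Call a vertex \emph{good} if it lies in at most $2\beta q^2$ crossing non-edges, and \emph{bad} otherwise. There are $o(q)$ bad vertices, and all of them lie in $A\cup V_3$. Each vertex of $A$ lies in at least $\beta q^2/2$ crossing edges.

If $\alpha=1$, we need two more facts. Split $V_1\times V_2$ into the pairs with exactly one end in $A$ and the rest. Each of these two graphs is a disjoint union of two complete bipartite graphs and has spectral radius $(\frac12+o(1))q$. As $\sigma(H)\ge(\frac1{\sqrt2}-o(1))q$, Lemma~\ref{lem:basic}(i) shows that each vertex of $V_3$ lies in at least $q^2/25$ crossing edges and at least $q^2/25$ other edges. Only $o(q^3)$ edges avoid $A$, so at least $q^3/30$ edges have two vertices in $A$.

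We now find a matching $M$ of size $o(q)$ with
\begin{equation}\label{eq:balance}
s+1\le|M|+|A\setminus V(M)|\le q .
\end{equation}
If $|A|\le s$, take $s+1-|A|$ disjoint edges avoiding $A$, by Lemma~\ref{lem:defectp}. If $s<|A|\le q$, take $M=\emptyset$. For large $q$ the case $|A|>q$ arises only when $\alpha=1$, and then we take $|A|-q$ disjoint edges with two vertices in $A$. Adding a crossing edge preserves \eqref{eq:balance}. So we may extend $M$ greedily to cover the bad vertices of $A$ and, when $\alpha=1$, those of $V_3$.

Let $u_i=|A_i\setminus V(M)|=(\frac\alpha2-o(1))q$. By \eqref{eq:balance}, each class has at least $u_1+u_2$ uncovered vertices. Hence $V_{3-i}\setminus A$ has at least $u_i$ uncovered vertices. Also $V_3$ has at least $u_1+u_2$ uncovered good vertices: for $\alpha=1$ all its uncovered vertices are good, and for $\alpha<1$ we have $u_1+u_2\le q-\Omega(q)$. For $i=1,2$, apply Lemma~\ref{lem:box} to $A_i\setminus V(M)$ together with $u_i$ of these vertices from $V_{3-i}\setminus A$ and $u_i$ from $V_3$, using disjoint subsets of $V_3$. The lemma applies because $2\beta q^2\le u_i^2/6$. We obtain a matching of size $|M|+u_1+u_2\ge s+1$.
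\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:nonpartite}]
Suppose that for some $k$ and $\gamma$ there are arbitrarily large $H$ satisfying the hypotheses of Theorem~\ref{thm:nonpartite} but none of (i)--(iii). Pass to a sequence with $s/n\to\alpha$. If $\alpha=0$, Lemma~\ref{lem:defect} with $C=\emptyset$ and $t=s$ gives a matching of size $s+1$. If $\alpha>0$, Theorem~\ref{thm:nonext} gives (E1) or (E2) along a subsequence, and Lemma~\ref{lem:ext1} or Lemma~\ref{lem:ext2} gives a contradiction.

In case (ii), the link of a $(k-2)$-set disjoint from the cover is contained in $S_{n-k+2,s}$. In case (iii), a vertex outside $A$ has a link of spectral radius at most $2s=\lambda(n-1,s)$. So strict inequality forces (i). Taking $k=3$ gives Theorem~\ref{thm:three} for $s\ge1$. For $s=0$ its hypothesis is $\sigma(H)>0$, which gives an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
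If the first assertion fails for arbitrarily large $q$, take a sequence of counterexamples with $s/q\to\alpha$. If $\alpha=0$, Lemma~\ref{lem:defectp} with $C=\emptyset$ gives a contradiction. If $\alpha>0$, Theorem~\ref{thm:nonext} and Lemma~\ref{lem:extp} give one.

For the second assertion, suppose that a vertex cover of size $s$ has $c_1\ge c_2\ge c_3$ vertices in the classes, and put $a=\lfloor s/2\rfloor$. A vertex of $V_1$ outside the cover has its link in $J_q(c_2,c_3)$, and $2c_2+c_3\le s$. If $c_2=a$, then $c_3\le s-2a$, so $\sigma(H)\le\tau(q,s)$. If $c_2=a-i$ with $i\ge1$, then $c_3\le2i+1\le3i$, and Lemma~\ref{lem:blocks}(ii) gives $\sigma(H)^2\le aq\le\tau(q,s)^2$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have not proved the conjecture of~\cite{LLYZ} for $n<n_0$, and we have not computed $n_0$. The same limitation applies to the conjecture of~\cite{LY}. A proof for all orders would have to accommodate additional extremal examples. For $n=6$, the $2$-$(6,3,2)$ design has no two disjoint edges and all its links are $5$-cycles, so $\sigma=2=\lambda(5,1)$. For $n=9$, the triples meeting a fixed $5$-set in an even number of vertices have no perfect matching. Their links are $K_{4,4}$ and $K_5\cup K_3$, so $\sigma=4=\lambda(8,2)$. For $k=5$ a lower bound on the order is necessary even under strict inequality. On ten vertices, the $5$-sets meeting a fixed $5$-set in an even number of vertices have $\nu=1$ and $\sigma=3>\sqrt6=\lambda(7,1)$.

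For $k\ge6$ and $n-k(s+1)\in\{0,1\}$ we have determined the threshold only asymptotically, and we expect its exact value to come from a divisibility barrier. It also remains open to extend Theorem~\ref{thm:partite} to $k$-partite $k$-graphs with $k\ge4$.

\end{document}
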